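# Records under an arbitrary increasing trend: sharp conditions for the law of large numbers and the central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_n$ be the number of records among $X_k+c_k$, $k\le n$, where the $X_k$ are i.i.d. with a continuous distribution. We determine all noise distributions for which $N_n$ obeys the law of large numbers under every nondecreasing trend $(c_k)$, and likewise for the central limit theorem. Both answers are explicit growth conditions on the mean residual life. All log-concave laws satisfy both. For tails $e^{-x^\beta}$, the conditions are $\beta>1/2$ and $\beta>2/3$ respectively. For independent observations that increase in the hazard rate order, we also prove a distribution-free Berry–Esseen bound and the inequality $\operatorname{Var}N_n\le \mathbb EN_n$.

## 1. Introduction and results

Let $Y_1,Y_2,\dots$ be independent, with continuous distribution functions $F_1,F_2,\dots$. Let $I_k$ be the indicator that $Y_k$ is a record, that is, exceeds all its predecessors. Put
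$$N_n=\sum_{k\le n}I_k,\qquad p_k=\mathbb EI_k,\qquad m_n=\mathbb EN_n,\qquad \sigma_n^2=\operatorname{Var}N_n .$$

### Previous results

Limit theorems for $N_n$ are known in two main settings.

*Independent indicators.* For i.i.d. observations the $I_k$ are independent, which gives the law of large numbers (LLN) and central limit theorem (CLT) of Rényi [18]. Independence persists in the $F^\alpha$-scheme $F_k=F^{\alpha_k}$ of Yang and Nevzorov [7, 17]. This covers arbitrary trends for Gumbel noise. He and Borovkov [11] extended the limit theorems to laws that are close to such a scheme in their right tails.

*Linear drift.* For $Y_k=X_k+ck$ with $c>0$, the indicators are asymptotically stationary. Ballerini and Resnick [2, 3] proved the LLN when $\mathbb EX_1^+<\infty$ and the CLT when $\mathbb E(X_1^+)^2<\infty$; see also [5, 6]. Gouet, López and Sanz [10] treated random trends with stationary increments. Gouet, Lafuente, López and Sanz [9] extended the linear theory to $\delta$-records and observed that the normal approximation is accurate even for short temperature series.

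CLTs for the related count of maximal points in the plane [1, 4, 13] assume a uniform or bounded density on a regular region.

For a general trend the indicators are neither independent nor stationary. To my knowledge, no CLT covering all increasing trends was known even for Gaussian noise. The dependence has been explored by expansions and simulations, both for small drifts [8, 19] and for broadening distributions [12].

### The main theorem

Let $X_k$ be i.i.d. with continuous distribution function $F$, and let
$$Y_k=X_k+c_k,\qquad c_1\le c_2\le\cdots .$$
Write $\bar F=1-F$ and $H=-\log\bar F$. When $\bar F(x)>0$, let $\mu(x)=\mathbb E[X_1-x\mid X_1>x]$ be the mean residual life. For $t>0$ define
$$J(t)=\sup\Big\{\frac{\mu(y)}{\mu(x)}:\ x\le y,\ H(y)\le t\Big\},$$
with $J\equiv\infty$ if $\mathbb EX_1^+=\infty$. If $\mathbb EX_1^+<\infty$, then $1\le J(t)\le e^t$, because $\mu\bar F$ is nonincreasing.

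Let $\nu_n=\sum_{k<n}\mathbb P(Y_{k+1}<Y_k)$. If $\nu_n$ is bounded, then $c_k\to\infty$ and $(Y_k)$ is eventually increasing. In that case $n-N_n$ converges almost surely to a finite limit, and no CLT is possible.

**Theorem 1.** *Let $F$ be any continuous distribution function.*

*(a) $N_n/m_n\to1$ in probability for every nondecreasing trend if and only if $J(t)=o(t)$ as $t\to\infty$.*

*(b) $(N_n-m_n)/\sigma_n\Rightarrow\mathcal N(0,1)$ for every nondecreasing trend with $\nu_n\to\infty$ if and only if $J(t)=o(\sqrt t)$.*

*In both sufficiency statements the trend may depend on $n$. For a fixed trend, the convergence in (a) is almost sure if $J(t)=O(t^{1-\epsilon})$ for some $\epsilon>0$.*

A log-concave density has nonincreasing $\mu$. A tail $\bar F(x)\asymp e^{-x^\beta}$ with $\beta<1$ has $\mu(x)\asymp x^{1-\beta}$. So the theorem gives the following picture.

| Noise | $J(t)$ | LLN for all trends | CLT for all trends |
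|---|---|---|---|
| log-concave (Gaussian, uniform, exponential, …) | $1$ | yes | yes |
| tail $e^{-x^\beta}$, $2/3<\beta<1$ | $\asymp t^{1/\beta-1}$ | yes | yes |
| tail $e^{-x^\beta}$, $1/2<\beta\le2/3$ | $\asymp t^{1/\beta-1}$ | yes | no |
| tail $e^{-x^\beta}$, $0<\beta\le1/2$ | $\asymp t^{1/\beta-1}$ | no | no |
| lognormal, Pareto | superpolynomial or infinite | no | no |

In particular, finiteness of all moments does not suffice once the trend is nonlinear.

### Distribution-free results

The next two theorems do not assume a trend model. Put $v_n=\sum_{k\le n}p_k(1-p_k)$.

**Theorem 2.** *If $F_1\ge F_2\ge\cdots$, then $\sigma_n^2\ge\kappa v_n$ for an absolute constant $\kappa>0$.*

Let $H_k=-\log(1-F_k)$. The sequence *increases in the hazard rate order* if each $H_k-H_{k+1}$ is finite and nondecreasing on $\{H_k<\infty\}$. This implies $F_1\ge F_2\ge\cdots$.

**Theorem 3.** *Suppose $(Y_k)$ increases in the hazard rate order.*

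*(a) $\mathbb Ez^{N_n}\ne0$ for complex $z$ with $|z-1|\le1/8$, and $\mathbb Ez^{N_n}\le e^{(z-1)m_n}$ for real $z\ge1$.*

*(b) $\kappa v_n\le\sigma_n^2\le m_n$, and $N_n/m_n\to1$ almost surely.*

*(c) The CLT holds whenever $\sigma_n\to\infty$. With an absolute constant $C$,*
$$\sup_x\Big|\mathbb P\Big(\frac{N_n-m_n}{\sigma_n}\le x\Big)-\mathbb P\big(\mathcal N(0,1)\le x\big)\Big|\le \frac{Cm_n}{\sigma_n^3}.$$

If $\sup_{k\ge2}p_k<1$, this bound is $O(1/\sigma_n)$, the best possible order for an integer-valued variable.

Theorem 3 covers log-concave noise with any nondecreasing trend. It also covers Krug's broadening models $Y_k=k^\alpha X_k$ with exponential, Pareto or uniform $X_k\ge0$. For the exponential and uniform models, a variance below the mean was observed numerically in [12].

All results concern ordinary records ($\delta=0$ in the language of [9]).

### Method

We measure dependence by the longest run of records that the past of an independent copy would have suppressed. Section 3 shows that the CLT holds when this run is $o(\sigma_n)$ in $L^4$. Sections 4 and 5 bound its fourth moment in terms of $\sigma_n^2$, with no logarithmic loss. This is what yields the exact threshold. Sections 6 and 7 prove Theorem 1, and Section 8 proves Theorem 3.

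## 2. Notation

We fix $n$ and drop it from the notation. The constants $C$ and $\kappa>0$ may change from line to line. They are absolute, except in Sections 6 and 7, where they may depend on $F$. Put
$$M_b=\max_{k\le b}Y_k,\qquad G_b=F_1\cdots F_b,\qquad \Lambda_b=-\log G_b,\qquad \mathcal F_b=\sigma(Y_1,\dots,Y_b),$$
with $M_0=-\infty$ and $G_0=1$. Also put
$$q_k=\bar F_k(M_{k-1})=\mathbb E[I_k\mid\mathcal F_{k-1}],\qquad w=\sum_k\mathbb E\,q_k(1-q_k).$$

Let $R_b(A)$ be the number of record values of the sequence $(Y_{b+1},\dots,Y_n)$ that lie in $A$, and let $u_b(y)=\mathbb ER_b(y,\infty)$. Then $N=N_b+R_b(M_b,\infty)$.

Primes refer to an independent copy of $(Y_k)$. Define
$$D_b=R_b(M_b,M_b']=\#\{k>b:\ I_k=1,\ Y_k\le M_b'\},\qquad D=\max_bD_b .$$

The letter $\mathcal E$ denotes a standard exponential variable. We repeatedly use the following fact:

**(E)** Given $Y_k>y$, the variable $H_k(Y_k)-H_k(y)$ is standard exponential.

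Finally, if $F_1\ge F_2\ge\cdots$, then $p_k\ge\int F_k^{k-1}dF_k=1/k$. Hence $m\ge\log(1+n)$.

## 3. A criterion for normality

**Proposition 4.** *For any triangular array of row-wise independent continuous variables, $\sigma\to\infty$ and $\|D\|_4=o(\sigma)$ imply $(N-m)/\sigma\Rightarrow\mathcal N(0,1)$.*

*Proof.* Let $\xi_b=R_b(M_b,\infty)$ and $\tilde\xi_b=R_b(M_b',\infty)$. These have the same law, and $\tilde\xi_b$ is independent of $\mathcal F_b$. Define $D_b'$ and $D'$ by exchanging the two copies. Since $R_b$ and $R_b'$ have the same law and are independent of both pasts,
$$\gamma_b^2:=\mathbb E[(\xi_b-\tilde\xi_b)^2\mid\mathcal F_b]=\mathbb E[D_b^2+D_b'^2\mid\mathcal F_b]\le\mathbb E[D^2+D'^2\mid\mathcal F_b].$$
By Doob's inequality, $\gamma=\max_b\gamma_b$ satisfies $\|\gamma\|_4\le2\|D\|_4=o(\sigma)$.

Put $U_b=\mathbb E[\xi_b\mid\mathcal F_b]-\mathbb E\xi_b$, so that $|U_b|\le\gamma$. The martingale differences of $N$ are $d_b=I_b-p_b+U_b-U_{b-1}$. Hence $\max_b|d_b|\le1+2\gamma$.

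Let
$$V_b=\operatorname{Var}(\xi_b\mid\mathcal F_b)=\mathbb E\Big[\sum_{k>b}d_k^2\,\Big|\,\mathcal F_b\Big],\qquad s_b^2=\operatorname{Var}\xi_b=\mathbb EV_b+\mathbb EU_b^2 .$$
Eventually $s_b\le2\sigma$ for all $b$. The conditional triangle inequality gives $|\sqrt{V_b}-s_b|\le\gamma$. So $|V_b-s_b^2|\le\zeta:=\gamma(4\sigma+\gamma)$, and $\|\zeta\|_2=o(\sigma^2)$.

For $A=\sum_b d_b^2$ we have $\mathbb EA=\sigma^2$ and
$$\operatorname{Var}A\le\sum_b\mathbb Ed_b^4+2\sum_b\mathbb E\big[d_b^2(V_b-\mathbb EV_b)\big]\le\mathbb E\big[A\big((1+2\gamma)^2+2\zeta+2\mathbb E\zeta\big)\big]\le o(\sigma^2)\,\|A\|_2 .$$
Since $\|A\|_2^2=\sigma^4+\operatorname{Var}A$, it follows that $\operatorname{Var}A=o(\sigma^4)$.

Thus $\max_b|d_b|/\sigma\to0$ in $L^2$ and $\sum_b d_b^2/\sigma^2\to1$ in probability. These two conditions imply asymptotic normality by McLeish's martingale CLT [15]. ∎

## 4. The variance

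In this section and the next, $F_1\ge\dots\ge F_n$.

**Proposition 5.** $\sigma^2\ge\kappa w$.

*Proof.* Append $Y_{n+1}=+\infty$, so that $F_{n+1}=H_{n+1}=0$. For $1\le s\le n$ and real $x$, let $L=\min\{k>s:Y_k>x\}$, and let $L'$ be an independent copy of $L$. Write $a_k=\bar F_k(x)$ and $\pi_k=\mathbb P(L>k)$. Define the following functions of $(s,x)$:
$$\phi=\mathbb EF_L(x),\qquad\chi=\mathbb P(L'<L),\qquad\Phi=\mathbb EH_L(x),\qquad\Gamma=\mathbb E[H_{L'}(x)-H_L(x);\,L'<L].$$
For any such function $f$, put $\langle f\rangle=\mathbb E\sum_{s\le n}I_sf(s,Y_s)$.

Then $\langle\phi\rangle=\mathbb E\sum_kI_k(1-q_k)=w$. Also $\mathbb E[F_L(x);L'\ge L]=\mathbb P(L'>L)=\chi$. Hence $\phi\le2\chi$, and
$$\langle\chi\rangle\ge w/2.\tag{1}$$

**Step 1.** We show that, if $w>0$,
$$\sigma^2\ge\tfrac1{16}\langle\chi\rangle\exp\big(-1-\langle\Gamma\rangle/\langle\chi\rangle\big).\tag{2}$$

Colour the indices $1,\dots,n$ red or blue by independent fair coins. Treat $0$ and $n+1$ as red records with values $-\infty$ and $+\infty$. Let $\mathcal G$ be generated by the times and values of the red records.

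Consider the stretch between consecutive red records $(s,x)$ and $(l,x')$. Given $\mathcal G$, it has its original law conditioned on staying below $x'$ and containing no red record. Different stretches are conditionally independent.

Let $B$ be the number of records in the stretch. The event that the stretch stays below $x$ has probability $\pi_{l-1}$ and is contained in the conditioning event. Hence
$$\operatorname{Var}(B\mid\mathcal G)\ge\mathbb P(B=0\mid\mathcal G)\,\mathbb P(B=1\mid\mathcal G)\ge\pi_{l-1}\,\mathbb P(B=1\mid\mathcal G).$$
Three consecutive records are coloured red, blue, red with probability at least $1/8$. Therefore
$$\sigma^2\ge\mathbb E\operatorname{Var}(N\mid\mathcal G)\ge\frac18\Big\langle\sum_{s<k<l\le n+1}\pi_{l-1}P_{kl}\Big\rangle,$$
where $P_{kl}$ is the probability that the two records following $(s,x)$ occur at times $k$ and $l$.

Stochastic monotonicity gives $\mathbb P(x<Y_k<Y_l)\ge a_k^2/2$. So, whenever $\mathbb P(L'=k,L=l)>0$,
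$$\pi_{l-1}P_{kl}\ge\frac{\pi_{l-1}^2\pi_{k-1}a_k^2}{2\pi_k}=\frac12\,\mathbb P(L'=k,L=l)\,\frac{\pi_{l-1}}{\pi_k}\,\frac{a_k}{a_l}.$$
Thus $\sigma^2\ge\frac1{16}\langle\mathbb E[e^{-Z};L'<L]\rangle$, where
$$Z=\log(\pi_{L'}/\pi_{L-1})+H_{L'}(x)-H_L(x).$$
Given $L>k$, the variable $\pi_{L-1}/\pi_k$ stochastically dominates a uniform variable on $[0,1]$. Hence $\mathbb E[Z;L'<L]\le\chi+\Gamma$. Jensen's inequality gives (2).

**Step 2.** We show that
$$\langle\Gamma\rangle\le C(w+\sigma^2).\tag{3}$$

Call a record at time $s$ *hard* if $q_s\le1/2$, and *easy* otherwise. The expected number of hard records is at most $2w$.

Let $s_1<\dots<s_N$ be the record times, and $s_{N+1}=n+1$. Put $\ell_0=0$ and $\ell_j=H_{s_{j+1}}(Y_{s_j})\ge0$. The conditional mean of $\ell_j$ at time $s_j$ is $\Phi(s_j,Y_{s_j})$. By (E), $H_{s_j}(Y_{s_j})-\ell_{j-1}$ is standard exponential, given $s_j$ and the earlier observations.

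Use $\Gamma\le H_s(x)-\Phi$ at hard records and $\Gamma\le\Phi$ at easy ones. Since $\sum_{\rm hard}(\ell_{j-1}-\ell_j)\le\sum_{\rm easy}\ell_j$, we obtain
$$\langle\Gamma\rangle\le2w+2\,\mathbb E\sum_{\rm easy}\Phi(s_j,Y_{s_j}).\tag{4}$$

Choose $y_s$ with $\bar F_s(y_s)=1/4$, and let $\theta_s(x)=\mathbb ER_s(y_s,x]=(u_s(y_s)-u_s(x))_+$. We claim that
$$\Phi(s,x)\le8\phi(s,x)+C\theta_s(x)^2.\tag{5}$$

If $a_{s+1}\ge1/8$, then $H_L(x)\le F_L(x)/a_L\le8F_L(x)$, and (5) follows.

Otherwise $x>y_s$ and $\theta_s(x)\ge\mathbb P(y_s<Y_{s+1}\le x)\ge1/8$. Consider the process $k\mapsto H_k(\max(y_s,Y_{s+1},\dots,Y_k))$, which starts at $\log4$. It can rise only when the maximum increases. By (E), each rise is at most a standard exponential variable. Up to time $\min(L,n)$ the maximum increases at most $R_s(y_s,x]+1$ times. Hence $\Phi\le\log4+1+\theta_s(x)\le C\theta_s(x)^2$. This proves (5).

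The martingale decomposition of $N$ gives
$$\sigma^2=\sum_s\mathbb E\operatorname{Var}\big(I_s+u_s(M_s)\mid\mathcal F_{s-1}\big).$$
On $\{q_s>1/2\}$, the interval $(M_{s-1},y_s]$ has $F_s$-mass at least $1/4$. Write the conditional variance as half the mean squared difference of two independent draws. Keep only the outcomes with one draw in this interval and the other above $y_s$. This shows that the conditional variance is at least $\frac14\mathbb E\theta_s(Y_s)^2$ on $\{q_s>1/2\}$. Hence $\mathbb E\sum_{\rm easy}\theta_{s_j}(Y_{s_j})^2\le4\sigma^2$. Together with (4) and (5), this gives (3).

**Conclusion.** If $\sigma^2\ge w$, there is nothing to prove. Otherwise (1) and (3) give $\langle\Gamma\rangle/\langle\chi\rangle\le C$, and (2) gives $\sigma^2\ge\kappa w$. ∎

The next proposition contains Theorem 2. Define
$$\Pi=\sum_{k<l}\mathbb P(I_k=I_l=1,\ Y_l\le M'_{k-1}).$$

**Proposition 6.** $\kappa(v+\Pi)\le\sigma^2\le v+2\Pi$.

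*Proof.* Let $S=\sum_kq_k$. The martingale $N-S$ has variance $w$. So $\operatorname{Var}S\le2\sigma^2+2w\le C\sigma^2$ by Proposition 5. Since $q_k=\int1\{M_{k-1}<y\}\,dF_k(y)$, for $k<l$ we have
$$\operatorname{Cov}(q_k,q_l)=\iint\big[G_{k-1}(y\wedge y')-G_{k-1}(y)G_{k-1}(y')\big]\prod_{k\le j<l}F_j(y')\,dF_k(y)\,dF_l(y').$$
The integrand is nonnegative. Hence $v=w+\sum_k\operatorname{Var}q_k\le w+\operatorname{Var}S\le C\sigma^2$.

Next,
$$\Pi=\sum_{k<l}\iint_{y<y'}G_{k-1}(y)\big(1-G_{k-1}(y')\big)\prod_{k<j<l}F_j(y')\,dF_k(y)\,dF_l(y').$$
The part with $F_k(y')\ge1/2$ is at most $2\sum_{k<l}\operatorname{Cov}(q_k,q_l)\le\operatorname{Var}S$. On the remaining part, the product is at most $2^{-(l-k-1)}$. That part is therefore at most $2\sum_k\int G_{k-1}(1-G_{k-1})\,dF_k$, which is at most $2v$ by Jensen's inequality. So $\Pi\le C\sigma^2$.

For the upper bound, fix $k<l$ and let $\tilde I_l=1\{Y_l>\max(M'_{k-1},Y_k,\dots,Y_{l-1})\}$. Given $Y_k$, the variables $I_k$ and $\tilde I_l$ are independent. Their conditional means are respectively increasing and decreasing in $Y_k$, so $\mathbb EI_k\tilde I_l\le p_kp_l$. Since $I_l\le\tilde I_l+I_l1\{Y_l\le M'_{k-1}\}$, we get $\sum_{k<l}\operatorname{Cov}(I_k,I_l)\le\Pi$. ∎

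## 5. Long suppressed runs are rare

For $\lambda>0$, call the interval $\{y:\lambda\le\Lambda_b(y)\le2\lambda\}$ a *$b$-band of height $\lambda$*. For $\Delta\ge1$ and $0\le\rho\le1$, consider the following hypothesis.

**(B)** For every $b$, every subsequence of $(Y_{b+1},\dots,Y_n)$ has, in expectation, at most $\Delta$ record values in each $b$-band of height at least $\rho$.

Define
$$W_k=\#\{l>k:\ I_l=1,\ Y_l\le M'_{k-1},\ \Lambda_{k-1}(Y_l)\ge\rho\},\qquad T_r=\mathbb E\sum_kI_kW_k^r .$$
Thus $T_0=m$ and $T_1\le\Pi$. Also let $\widehat D=\max_bD_b1\{\Lambda_b(M_b')\ge\rho\}$.

**Proposition 7.** *Under (B), $T_{r+1}\le C\Delta T_r$ for $r=0,1,2$. Consequently $\|\widehat D\|_4\le1+C\sqrt{\Delta\sigma}$.*

*Proof.* On $\{I_k=1\}$, the quantity $\lambda_0=\Lambda_{k-1}(Y_k)$ is almost surely finite. Split $W_k=W_{k,1}+W_{k,2}+W_{k,3}$ according to the value $\lambda=\Lambda_{k-1}(Y_l)\le\lambda_0$:

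1. $\lambda\ge\max(1,\lambda_0/2)$;
2. $\rho\le\lambda<1$;
3. $1\le\lambda<\lambda_0/2$.

For integers $x\ge0$ we have $x^{r+1}\le C\big(x^r+\binom x{r+1}\big)$. So it suffices to prove
$$\mathbb E\sum_kI_k\binom{W_{k,i}}{r+1}\le C\Delta T_r,\qquad i=1,2,3.\tag{6}$$
The left side counts chains of records $k<l_0<\dots<l_r$. For types 1 and 2 we sum out the last index of the chain. For type 3 we sum out the first.

*Type 1.* Given $Y_k$, all records of this type lie in one $(k-1)$-band of height at least $1$. Condition on the primed copy and on the observations up to the penultimate index of the chain. By (B), the expected number of choices of the last index is at most $\Delta$. This gives (6).

*Type 2.* Integrating out $M'_{k-1}$ gives each chain the weight $1-e^{-\lambda'}\le\lambda'$, where $\lambda'=\Lambda_{k-1}(Y_{l_r})$.

For $r\ge1$, condition on the observations up to time $l_{r-1}$, and put $\lambda=\Lambda_{k-1}(Y_{l_{r-1}})<1$. The values with $\lambda'\ge\rho$ and $2^{-i-1}\lambda<\lambda'\le2^{-i}\lambda$ lie in one band of height at least $\rho$. So the expected total weight of the choices of $l_r$ is at most
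$$\sum_{i\ge0}2^{-i}\lambda\Delta\le4\Delta(1-e^{-\lambda}).$$
This is $4\Delta$ times the weight of the shortened chain. For $r=0$, the same sum with $\lambda=1$ is $2\Delta$. This gives (6).

*Type 3.* Condition on $I_{l_0}=1$, on $Y_{l_0}=x$, and on all later observations. The earlier observations are then independent, each conditioned to lie below $x$. A record at time $k<l_0$ with value in $dy$ has conditional probability
$$\frac{G_{k-1}(y)}{G_{k-1}(x)}\,\frac{dF_k(y)}{F_k(x)}.$$
Type 3 requires $1\le\Lambda_{k-1}(x)\le\Lambda_{k-1}(y)/2$, so the first ratio is at most $G_{k-1}(y)^{1/2}$. Let $a$ be the least index with $\Lambda_a(x)\ge1$; if there is none, no $k$ is possible. The expected number of possible $k$ is at most
$$\sum_{a<k<l_0}\frac1{F_k(x)}\int_{-\infty}^xG_{k-1}(y)^{1/2}\,dF_k(y).\tag{7}$$

The indices with $F_k(x)<1/2$ form a final segment, so they contribute at most $\sum_{i\ge0}2^{-i/2}<4$. Since $\sqrt{F_j}\le(1+F_j)/2$, the other indices contribute at most
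$$4\int_{\{\Lambda_a\ge1\}}e^{-\Lambda_a/2}\,d\omega,\qquad\text{where}\quad d\omega=\frac12\sum_{k>a}\ \prod_{a<j<k}\frac{1+F_j}2\,dF_k .$$
The measure $\omega$ is the mean measure of the record values of the random subsequence that keeps each index $k>a$ independently with probability $1/2$. By (B), it gives mass at most $\Delta$ to the $a$-band of height $2^i$, for each $i\ge0$. Thus (7) is at most $4+4\Delta\sum_{i\ge0}e^{-2^{i-1}}\le C\Delta$.

The remaining chain $l_0<\dots<l_r$ satisfies $\Lambda_{l_0-1}(Y_{l_r})\ge1$. So, given $(Y_k)$, the event $Y_{l_r}\le M'_{l_0-1}$ has probability at least $1/2$. The expected number of remaining chains is therefore at most $2\,\mathbb E\sum_lI_l\binom{W_l}r\le2T_r$. This proves (6).

Finally, suppose $\widehat D=D_b=d$, and let $k_1<\dots<k_d$ be the records counted. Both $M'_k$ and $\Lambda_k$ increase with $k$, so $W_{k_i}\ge d-i$. Hence $(\widehat D-1)_+^4\le4\sum_kI_kW_k^3$. By Proposition 6,
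$$\mathbb E(\widehat D-1)_+^4\le4T_3\le C\Delta^2T_1\le C\Delta^2\sigma^2 .\qquad∎$$

## 6. Sufficiency in Theorem 1

In this section $Y_k=X_k+c_k$ and $J(t)=o(t)$. By translation we assume $F(0)=1/2$. Put $g_j=c_{j+1}-c_j$ and $\varepsilon_j=\mathbb P(X_1-X_2>g_j)$, so that $\nu_k=\sum_{j<k}\varepsilon_j$.

Since $\mu(y)\bar F(y)\ge(y'-y)\bar F(y')$, we have
$$y'-y\le e\,\mu(y)\qquad\text{whenever }y<y'\text{ and }H(y')-H(y)\le1.\tag{8}$$

### 6.1 Verifying hypothesis (B)

**Lemma 8.** *Let $-\infty\le y<y'$, with $H(y')\le t$ and $H(y')-H(y)\le k$ for an integer $k\ge1$. Any finite sequence $(X_i+s_i)$ with deterministic shifts $s_i\ge0$ has, in expectation, at most $6kJ(t)$ record values in $(y,y']$.*

*Proof.* By subdivision and monotone convergence, we may assume $k=1$ and $y>-\infty$. Write $J=J(t)$. Let $\psi$ equal $0$ below $y$, equal $(z-y)/(y'-y)$ at $z\in[y,y']$, and equal $2$ above $y'$. Start the running maximum at $y$.

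Suppose the maximum is $z\in[y,y']$ and the next observation is $X+s$. Put $x=z-s$, $\ell=y'-z$ and $\pi=\bar F(x+\ell)/\bar F(x)$. Given that this observation exceeds $z$, the mean increase of $\psi$ is
$$\pi+\frac{\mathbb E[\min(X-x,\ell)\mid X>x]}{y'-y}=\pi+\frac{\mu(x)-\pi\mu(x+\ell)}{y'-y}.$$

Note that $x+\ell\le y'$. If $x\ge y$, then $\pi\ge1/e$. If $x<y$, then $\mu(x+\ell)\le J\mu(x)$, and $y'-y\le eJ\mu(x)$ by (8). The mean increase is then at least $\pi+(1-\pi J)_+/(eJ)$. In both cases it is at least $1/(eJ)$.

The total increase of $\psi$ is at most $2$. So the expected number of records set from a maximum in $[y,y']$ is at most $2eJ\le6J$. ∎

**Lemma 9.** *If $H(x)=s\in[1,\infty)$, then for all $y$ and $k$,*
$$\sum_{a\le k}\bar F(y-c_a)1\{y-c_a\ge x\}\le C(1+\nu_k+s)e^{-s}.\tag{9}$$
*Moreover, $\sigma^2\ge\kappa\log(1+\nu)$.*

*Proof.* Fix $g>0$ with $\mathbb P(X_1-X_2>g)\ge1/4$. At most $4\nu_k$ indices $a<k$ have $g_a\le g$, and each contributes at most $e^{-s}$. The values $c_a$ of the other indices are more than $g$ apart. They contribute at most
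$$\sum_{i\ge0}\bar F(x+ig)\le e^{-s}(1+\mu(x)/g).$$
Since $\mu(x)\le J(s)\mu(0)\le Cs$, this proves (9).

Now take $y=c_k+x$ and $s=\log(1+\nu_k)+C_1$, with $C_1$ a large constant. Then (9) gives $\mathbb P(M_{k-1}>y)\le1/2$. Hence $p_k\ge e^{-s}/2\ge\kappa/(1+\nu_k)$. Also $1-p_k\ge\varepsilon_{k-1}=\nu_k-\nu_{k-1}$, and $\varepsilon_{k-1}\le1/2$. Summing gives $v\ge\kappa\log(1+\nu)$, and Theorem 2 finishes the proof. ∎

From now on, let $t\ge4\log(1+\nu)$ be larger than a constant depending on $F$.

**Lemma 10.** *Hypothesis (B) holds with $\rho=e^{-t}$ and $\Delta=12J(2t)$.*

*Proof.* Let $[y,y']$ be a $b$-band of height $\lambda\ge\rho$. Then $\Lambda_b(y')=\lambda$ and $\Lambda_b(y)=2\lambda$.

By (9), the indices $a$ with $H_a(y')>2t$ contribute at most $C(1+\nu+2t)e^{-2t}\le\rho/2$ to $\Lambda_b(y')$. The other indices thus contribute at least $\lambda/2$ to $\Lambda_b(y')$ and at most $2\lambda$ to $\Lambda_b(y)$.

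So some $a\le b$ satisfies both $H_a(y')\le2t$ and $F_a(y)\ge F_a(y')^4\ge1-4\bar F_a(y')$. It follows that $H_a(y')-H_a(y)\le\log4<2$. Subtract $c_a$ and apply Lemma 8. ∎

We must also account for the part of $D$ that $\widehat D$ omits. The variables $\mathcal E_a=H(X_a')$ are standard exponential. Put
$$K_a=\#\{k>a:\ I_k=1,\ Y_k\le Y_a'\}\cdot1\{\mathcal E_a>t\}.$$
If $\Lambda_b(M_b')<\rho$ and $M_b'=Y_a'$, then $\bar F(X_a')\le\Lambda_b(M_b')<e^{-t}$. Therefore
$$D\le\max\big(\widehat D,\ \max_aK_a\big),\qquad\Pi\le T_1+n\sum_a\mathbb EK_a.\tag{10}$$

Suppose $\mathcal E_a\ge1$. By Lemma 8, every subsequence of $(Y_k)_{k>a}$ has conditional mean at most $C\mathcal E_a^2$ for its number of record values below $Y_a'$. Summing out the last index of a chain repeatedly bounds the binomial moments of this number. Hence, for $b\ge a$ and $r\le4$,
$$\mathbb E\big[R_b(-\infty,Y_a']^r\mid X_a'\big]\le C\mathcal E_a^{2r}\quad\text{on }\{\mathcal E_a\ge1\}.\tag{11}$$

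### 6.2 The law of large numbers

Take $t=4\log(1+n)$, which is at most $4m$. By Propositions 6 and 7, (10) and (11), for all large $n$,
$$\sigma^2\le m+C\Delta m+Cn^2t^2e^{-t}\le C\,m\,J(8m).$$
Since $m\ge\log(1+n)$, this is $o(m^2)$, uniformly in the trend. Chebyshev's inequality gives the LLN.

If $J(t)=O(t^{1-\epsilon})$ with $0<\epsilon\le 1$, then $\sigma_n^2\le Cm_n^{2-\epsilon}$. Let $n_j$ be the first $n$ with $m_n\ge j^{2/\epsilon}$. The Borel–Cantelli lemma gives $N_{n_j}/m_{n_j}\to1$ almost surely. Monotonicity of $N_n$ extends this to all $n$.

### 6.3 The central limit theorem

Assume $J(t)=o(\sqrt t)$ and $\nu\to\infty$. By Lemma 9, $\sigma\to\infty$, and we may take $t=A\sigma^2$ for a constant $A=A(F)$. Then $\Delta=o(\sigma)$, so Proposition 7 gives $\|\widehat D\|_4=o(\sigma)$.

It remains to bound $\max_aK_a$. This needs care, because for steep trends $n$ is not bounded by any function of $\sigma$. Fix $\eta>0$ and put $L=\lceil\eta\sigma\rceil$.

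**Claim.** For large $\sigma$ and all $g\ge0$,
$$\mathbb E\big[\mathcal E^8;\ \mathcal E\ge\max(t,H(Lg/2))\big]\le C\bar F(g)e^{-t/4}.\tag{12}$$

*Proof of the claim.* We may assume $h=H(g)<\infty$. Put $s=\frac12\sqrt{t\max(t,h)}$. It suffices to show that
$$\max(t,H(Lg/2))\ge h+s.\tag{13}$$
Indeed, $h\le4s^2$ and $s\ge t/2$, so the left side of (12) is then at most $C(h+s)^8e^{-h-s}\le Ce^{-h-t/4}$.

If $h\le t/2$, then $h+s\le t$ and (13) holds.

Suppose $h>t/2$. Then $g>0$ and $s\le\min(h,\sqrt{th})$. Let $\mu_*=\inf_{y\le g}\mu(y)$. The identity $d(\mu\bar F)=-\bar F\,dx$ gives $\mu\,dH=dx+d\mu$. Hence
$$\mu_*(h-\log2)\le\int_0^g\mu\,dH\le g+\mu(g)\le g+J(h)\mu_*.$$
So $\mu_*\le2g/h$ when $t$ is large.

Choose $x_0=g$ and points $x_i$ with $H(x_i)=h+i$. For $i<\lceil s\rceil$, (8) gives $x_{i+1}-x_i\le eJ(2h)\mu_*$. Therefore
$$x_{\lceil s\rceil}\le g\Big(1+4e\sqrt t\,\frac{J(2h)}{\sqrt h}\Big)=g\cdot o(\sigma)\le Lg/2,$$
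uniformly in $h>t/2$. This proves (13) and the claim. ∎

If $K_a>L$, then $a+L\le n$ and $Y_{a+L}\le Y_a'$. Let $j=j(a)$ minimise $g_j$ over $a\le j<a+L$. Then $X_a'-X_{a+L}\ge Lg_j$, so either $X_a'\ge Lg_j/2$ or $X_{a+L}\le-g_j$. Thus
$$(K_a-L)_+^4\le R_{a+L}(-\infty,Y_a']^4\;1\{\mathcal E_a>t\}\,\big(1\{X_a'\ge Lg_j/2\}+1\{X_{a+L}\le-g_j\}\big).$$
Here $R_{a+L}$, $X_a'$ and $X_{a+L}$ are independent. By (11) and (12),
$$\mathbb E(K_a-L)_+^4\le Ce^{-t/4}\big(\bar F(g_j)+F(-g_j)\big)\le Ce^{-t/4}\varepsilon_j .$$
The last step uses $F(0)=1/2$.

Each $j$ arises from at most $L$ values of $a$. So $\sum_a\mathbb E(K_a-L)_+^4\le CL\nu e^{-t/4}\le CL$. By (10), $\limsup\|D\|_4/\sigma\le\eta$. Since $\eta$ is arbitrary, Proposition 4 gives the CLT. ∎

## 7. Necessity in Theorem 1

Let $\alpha=1$ for part (a) and $\alpha=1/2$ for part (b). Assume that $J(t)$ is not $o(t^\alpha)$. The counterexample is built from blocks, each consisting of a plateau followed by a linear ramp. The record left by the plateau decides whether the ramp produces many records or none.

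**Lemma 11.** *There is $\eta>0$ such that, for arbitrarily large $t$, there exist $x\le y<y'$, $g>0$ and an integer $r$ with $H(y)=t$, $H(y')=t+1$ and*
$$(r+1)g\le y'-y,\qquad\sum_{i=1}^r\bar F(x+ig)\le\frac12,\qquad r\bar F(x)\ge\eta t^\alpha .$$

*Proof.* First suppose $\mathbb EX_1^+<\infty$. There are $\eta_0>0$ and pairs $x\le y_0$ for which $\mu(y_0)/\mu(x)$ is arbitrarily large and at least $\eta_0t_0^\alpha$, where $t_0=H(y_0)$. The ratio is at most $e^{t_0}$, so $t_0$ is arbitrarily large too.

Choose $y_j$ with $H(y_j)=t_0+j$. Then
$$\mu(y_0)\le\sum_{j\ge0}e^{-j}(y_{j+1}-y_j),\qquad\sum_{j\ge0}e^{-j}(t_0+j)^\alpha<3t_0^\alpha .$$
So some $j$ satisfies $y_{j+1}-y_j\ge\frac13\eta_0(t_0+j)^\alpha\mu(x)$. Take
$$t=t_0+j,\quad y=y_j,\quad y'=y_{j+1},\quad g=2\bar F(x)\mu(x),\quad r=\lfloor(y'-y)/g\rfloor-1.$$
Then $\sum_{i\ge1}\bar F(x+ig)\le\bar F(x)\mu(x)/g=1/2$ and $r\bar F(x)\ge\eta_0t^\alpha/6-2$.

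Now suppose $\mathbb EX_1^+=\infty$. Normalise $F(0)=1/2$, and put $Q(t)=\min\{y:H(y)\ge t\}$. We claim that $Q(t+1)-Q(t)\ge(t+1)Q(\log2t)$ for infinitely many integers $t$.

Otherwise $Q(t)\le C+t^2Q(\log2t)$ for all large integers $t$. Induction then gives $Q(t)=O(t^3)$, so $\mathbb EX_1^+=\mathbb EQ(\mathcal E)^+<\infty$, a contradiction.

For such $t$, take $x=0$, $y=Q(t)$, $y'=Q(t+1)$, $g=Q(\log2t)$ and $r=t$. ∎

**One block.** Take $\lceil e^t\rceil$ observations with trend $0$. Follow them by $r$ observations $Z_i=\tilde X_i+y-x+ig$, $1\le i\le r$, where the $\tilde X_i$ are the subsequent noise variables. This trend is nondecreasing.

Let $M$ be the maximum of the plateau. Write the record count of the block as $N^*=N^{(1)}+N^{(2)}$, the contributions of the plateau and the ramp. The ranks of an i.i.d. sample are independent of its maximum, so $N^{(1)}$ and $N^{(2)}$ are independent.

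By Rényi's theorem, $N^{(1)}$ is asymptotically normal, with mean and variance $\sim t$. Moreover, $\mathbb P(M\le y)\to e^{-1}$ and $\mathbb P(M>y')\to1-e^{-1/e}$.

The observation $Z_i$ is a record if $M\le y$, $\tilde X_i>x$, and $\tilde X_j\le x+(i-j)g$ for all $j<i$. On the other hand,
$$\sum_i\mathbb P(Z_i>y')\le\sum_i\bar F\big(x+(r+1-i)g\big)\le1/2.$$
Hence
$$\mathbb EN^{(2)}\ge\tfrac12\mathbb P(M\le y)\,r\bar F(x)\ge\kappa t^\alpha,\qquad\mathbb P(N^{(2)}=0)\ge\tfrac12\mathbb P(M>y')\ge\kappa.\tag{14}$$

If $\alpha=1$, then $\mathbb EN^*\ge(1+\kappa-o(1))t$. But $N^*\le(1+o(1))t$ with probability at least $\kappa-o(1)$. So $N^*/\mathbb EN^*$ does not tend to $1$ in probability.

If $\alpha=1/2$, then (14) gives $\operatorname{Var}N^{(2)}\ge\kappa^3t$. Pass to a subsequence along which $\operatorname{Var}N^{(2)}/\operatorname{Var}N^*$ has a positive limit. Suppose the standardised $N^*$ tended to $\mathcal N(0,1)$. Dividing characteristic functions would show that $(N^{(2)}-\mathbb EN^{(2)})/\sqrt{\operatorname{Var}N^*}$ has a nondegenerate normal limit. This is impossible, since these variables have atoms of mass at least $\kappa$.

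**One infinite trend.** Suppose $n_0$ terms of the trend have been chosen. Append a block with $t\ge n_0^3$, and let $\ell$ be its length. Shift the block upward so far that the trend remains nondecreasing and the first observation of the block exceeds $M_{n_0}$ with probability at least $1-\ell^{-2}$. Then
$$\|N_{n_0+\ell}-N^*\|_2\le n_0+1=o(\sqrt t).$$
Both $\mathbb EN^*$ and $\operatorname{Var}N^*$ are at least $(1-o(1))t$. So, on iterating, the LLN (for $\alpha=1$) or the CLT (for $\alpha=1/2$) fails along the ends of the blocks. The trend has infinitely many zero steps, so $\nu_n\to\infty$. This completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 3

Let $S_b=\{H_b<\infty\}$, and set $H_0=H_1$. For $k\ge a$ we have $dF_k=\bar F_k\,dH_k\le\bar F_k\,dH_a$ on $S_a$. So, for any set $B$ of indices larger than $a$, the mean measure of the record values of $(Y_k)_{k\in B}$ satisfies
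$$\sum_{k\in B}\ \prod_{j\in B,\,j<k}F_j\,dF_k\le dH_a\quad\text{on }S_a.\tag{15}$$
In particular, $-du_b\le dH_b$ on $S_b$.

**(a)** Put $h_b(y)=\mathbb Ez^{R_b(y,\infty)}$. Then $h_n=1$ and
$$h_{b-1}(y)=F_b(y)h_b(y)+z\int_y^\infty h_b\,dF_b .$$
These functions are continuous and of bounded variation. Differentiating this recursion and the corresponding one for $u_b$ gives
$$dh_{b-1}=F_b\,dh_b+(1-z)h_b\,dF_b,\qquad du_{b-1}=F_b\,du_b-dF_b.\tag{16}$$
For $y\in S_b$ with $h_b(y)\ne0$, we can write
$$h_{b-1}=h_b\,(F_b+\bar F_b\,zA_b),\qquad A_b(y)=\mathbb E[h_b(Y_b)/h_b(y)\mid Y_b>y].$$

Let $|z-1|\le1/8$. We prove by backward induction that
$$h_b\ne0\quad\text{and}\quad|dh_b|\le\tfrac14|h_b|\,dH_b\quad\text{on }S_b.\tag{17}$$
This is trivial for $b=n$. Given (17), fact (E) yields $|A_b-1|\le\mathbb Ee^{\mathcal E/4}-1=1/3$. Hence $\operatorname{Re}(zA_b)\ge\frac23-\frac18\cdot\frac43=\frac12$, and so $|h_{b-1}|\ge|h_b|(F_b+\bar F_b/2)>0$. By (16),
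$$|dh_{b-1}|\le|h_b|\big(\tfrac14F_b+\tfrac18\bar F_b\big)dH_b\le\tfrac14|h_{b-1}|\,dH_b .$$
Since $dH_b\le dH_{b-1}$ on $S_{b-1}\subset S_b$, the induction is complete.

For $b=0$, (17) shows that $\log|h_0(y)|$ stays bounded as $y\to-\infty$. Thus $\mathbb Ez^N=h_0(-\infty)\ne0$.

Now let $z\ge1$. We prove by backward induction that $-dh_b\le(z-1)h_b\,(-du_b)$. Assuming this for $b$, (15) and (E) give $A_b\ge\mathbb Ee^{-(z-1)\mathcal E}=1/z$. So $h_{b-1}\ge h_b$ on $S_b$, while $h_{b-1}=h_b$ off $S_b$. Then (16) gives the inequality for $b-1$. Integrating the case $b=0$ over the line yields $\log\mathbb Ez^N\le(z-1)m$.

**(b)** Expanding $\mathbb Ez^N\le e^{(z-1)m}$ at $z=1$ gives $\mathbb EN(N-1)\le m^2$, which is $\sigma^2\le m$. The lower bound is Theorem 2. The strong law follows as in Section 6.2.

**(c)** For any $b$-band $[y,y']$ we have $\Lambda_b(y)=2\Lambda_b(y')>0$. So some $a\le b$ satisfies $F_a(y')<1$ and $F_a(y)\ge F_a(y')^2$. Then $H_a(y')-H_a(y)\le\log2$. By (15), hypothesis (B) holds with $\Delta=1$ and $\rho=0$. In this case $\widehat D=D$, and Propositions 7 and 4 give the CLT whenever $\sigma\to\infty$.

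For the rate we use the standard passage from a zero-free region to normal approximation; compare [14, 16]. By (a), $\psi(\theta)=\log\mathbb Ee^{\theta N}$ is analytic on $|\theta|\le1/9$, with $\psi(0)=0$ and $\operatorname{Re}\psi\le m/8$. The Borel–Carathéodory inequality gives
$$|\psi(\theta)-m\theta-\sigma^2\theta^2/2|\le Cm|\theta|^3\qquad(|\theta|\le1/18).$$
Put $\beta=m/\sigma^3$, and recall that $\sigma^2\le m$. For $|s|\le\kappa/\beta$ with $\kappa$ small, it follows that
$$\big|\mathbb Ee^{is(N-m)/\sigma}-e^{-s^2/2}\big|\le C\beta|s|^3e^{-s^2/4}.$$
Esseen's smoothing inequality now bounds the Kolmogorov distance by $C\beta$. ∎

## References

1. Z.-D. Bai, H.-K. Hwang, W.-Q. Liang, T.-H. Tsai, Limit theorems for the number of maxima in random samples from planar regions, *Electron. J. Probab.* 6 (2001).
2. R. Ballerini, S. Resnick, Records from improving populations, *J. Appl. Probab.* 22 (1985).
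3. R. Ballerini, S. Resnick, Records in the presence of a linear trend, *Adv. Appl. Probab.* 19 (1987).
4. A. D. Barbour, A. Xia, The number of two-dimensional maxima, *Adv. Appl. Probab.* 33 (2001).
5. K. Borovkov, On records and related processes for sequences with trends, *J. Appl. Probab.* 36 (1999).
6. L. de Haan, E. Verkade, On extreme-value theory in the presence of a trend, *J. Appl. Probab.* 24 (1987).
7. P. Deheuvels, V. B. Nevzorov, Records in the $F^\alpha$-scheme. II. Limit laws, *Zap. Nauchn. Sem. POMI* 216 (1994).
8. J. Franke, G. Wergen, J. Krug, Records and sequences of records from random variables with a linear trend, *J. Stat. Mech.* (2010) P10013.
9. R. Gouet, M. Lafuente, F. J. López, G. Sanz, Exact and asymptotic properties of $\delta$-records in the linear drift model, arXiv:2006.05458.
10. R. Gouet, F. J. López, G. Sanz, Records from stationary observations subject to a random trend, *Adv. Appl. Probab.* 47 (2015).
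11. P. He, K. Borovkov, Limit theorems for record indicators in threshold $F^\alpha$-schemes, arXiv:1903.03753.
12. J. Krug, Records in a changing world, *J. Stat. Mech.* (2007) P07001.
13. R. Lachièze-Rey, M. Schulte, J. E. Yukich, Normal approximation for stabilizing functionals, *Ann. Appl. Probab.* 29 (2019).
14. J. L. Lebowitz, B. Pittel, D. Ruelle, E. R. Speer, Central limit theorems, Lee–Yang zeros, and graph-counting polynomials, *J. Combin. Theory Ser. A* 141 (2016).
15. D. L. McLeish, Dependent central limit theorems and invariance principles, *Ann. Probab.* 2 (1974).
16. M. Michelen, J. Sahasrabudhe, Central limit theorems and the geometry of polynomials, arXiv:1908.09020.
17. V. B. Nevzorov, *Records: Mathematical Theory*, American Mathematical Society, 2001.
18. A. Rényi, Théorie des éléments saillants d'une suite d'observations, *Ann. Fac. Sci. Univ. Clermont-Ferrand* 8 (1962).
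19. G. Wergen, J. Franke, J. Krug, Correlations between record events in sequences of random variables with a linear trend, *J. Stat. Phys.* 144 (2011).
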